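\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\GDes}{GDes}
\DeclareMathOperator{\cGDes}{cGDes}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\nest}{ne}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\oc}{oc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\title{Geometric descents of matchings: a short bijective proof}
\author{Claude}
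\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin and Roichman proved that the geometric descent set and the crossing number of a matching are jointly distributed as its standard descent set and nesting number. A short bijective proof is given here, assuming only textbook properties of row insertion. The bijection also sends the nesting number to the crossing number, as requested in a problem of theirs. Their Schur-positivity theorem and explicit cyclic descent extensions on involutions are deduced.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The descent set of a permutation $\pi$ of $[n]:=\{1,\dots,n\}$ is
\[
\Des(\pi):=\{i\in[n-1] : \pi(i)>\pi(i+1)\}.
\]
Klyachko~\cite{Klyachko} and Cellini~\cite{Cellini} allowed $n$ to be a descent too, by comparing the last entry with the first. The following axioms, due to Adin, Reiner and Roichman~\cite{ARR}, carry this idea to other sets.

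\begin{definition}\label{def:cyclic}
Given a finite set $X$ and a map $\Des:X\to 2^{[n-1]}$, consider a map $\cDes:X\to 2^{[n]}$ and a bijection $p:X\to X$ such that
\[
\cDes(x)\cap[n-1]=\Des(x),\qquad \cDes(p(x))=1+\cDes(x)\pmod n\qquad(\forall x\in X).
\]
The pair $(\cDes,p)$ is a \emph{cyclic extension} of $\Des$. It is \emph{Escherian} if $\cDes$ takes at least one of the values $\varnothing$ and $[n]$, and \emph{non-Escherian} otherwise.
\end{definition}

Adin, Heged\"us and Roichman~\cite{AHR} determined, by algebraic means, which conjugacy classes of the symmetric group have a non-Escherian extension. For involutions, Adin and Roichman~\cite{AR} gave a construction. Throughout, $n\ge1$ and $0\le k\le n$, with $n-k$ even, and $\M_{n,k}$ is the set of involutions of $[n]$ with $k$ fixed points. Statements of~\cite{AR} are numbered as in its arXiv version.

\begin{theorem}[{\cite[Theorem 1.6]{AR}}]\label{thm:cyclic}
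There is an explicit cyclic extension of $\Des$ on $\M_{n,k}$, which is non-Escherian if $0<k<n$. If $k\in\{0,n\}$, then all cyclic extensions are Escherian.
\end{theorem}

The construction rests on a second descent statistic. View $m\in\M_{n,k}$ as a matching: place $1,\dots,n$ on a line, and draw an arc above the line for each $2$-cycle $(a,b)$, $a<b$. The fixed points are \emph{unmatched}.

\begin{definition}[\cite{AR}]\label{def:GDes}
The \emph{geometric descent set} $\GDes(m)$ consists of those $i\in[n-1]$ for which $i$ and $i+1$ are the ends of one arc, or lie on two arcs that cross, or $i$ is unmatched while $i+1$ is matched.
\end{definition}

Arcs $(a_1,b_1),\dots,(a_j,b_j)$ form a \emph{crossing} if $a_1<\dots<a_j<b_1<\dots<b_j$, and a \emph{nesting} if $a_1<\dots<a_j<b_j<\dots<b_1$. Let $\crn(m)$ and $\nest(m)$ be the largest numbers of arcs in a crossing and in a nesting of $m$, respectively. Write ${\bf x}^J:=\prod_{j\in J}x_j$. The central result of~\cite{AR} is the identity
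\begin{equation}\label{eq:main}
\sum_{m\in\M_{n,k}}q^{\crn(m)}t^{\nest(m)}{\bf x}^{\GDes(m)}
=\sum_{m\in\M_{n,k}}q^{\nest(m)}t^{\crn(m)}{\bf x}^{\Des(m)}.
\end{equation}
It is proved there bijectively for $t=1$ (Theorem~1.11) and non-constructively in general (Theorem~6.6). Problem~6.7 asks for an explicit bijection in the general case. The purpose of this paper is to give a short proof of the following form of~\eqref{eq:main}.

\begin{theorem}\label{thm:main}
There is an explicit bijection $\Phi:\M_{n,k}\to\M_{n,k}$ such that
\[
\Des(\Phi(m))=\GDes(m),\quad \nest(\Phi(m))=\crn(m),\quad \crn(\Phi(m))=\nest(m)\qquad(\forall m\in\M_{n,k}).
\]
For $k=0$ it is an involution.
\end{theorem}

The last assertion shows that the joint distribution of $\Des$ and $\GDes$ on perfect matchings is symmetric, which is \cite[Lemma~1.10]{AR}.

Theorem~\ref{thm:main} implies Theorem~\ref{thm:cyclic}, as well as the following Schur expansion. Here $F_{n,D}$ is a fundamental quasisymmetric function, $s_\lambda$ is a Schur function, and $\height(\lambda)$ and $\oc(\lambda)$ count the rows and the odd-length columns of $\lambda$.

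\begin{theorem}[{\cite[Theorem 1.12]{AR}}]\label{thm:Schur}
For every $n$,
\[
\sum_{k}q^k\sum_{m\in\M_{n,k}}t^{\crn(m)}F_{n,\GDes(m)}
=\sum_{\lambda\vdash n}q^{\oc(\lambda)}t^{\lfloor\height(\lambda)/2\rfloor}s_\lambda .
\]
\end{theorem}

To prove Theorem~\ref{thm:main}, we encode a matching as a walk in Young's lattice which pauses at the unmatched points, and regard the walk as a word of steps. Then $\Des$ is the descent set of this word, and $\GDes$ is the descent set of its transpose. The two orders on the alphabet differ only in the rank of the letter ``pause'' (Lemma~\ref{lem:read}). Lowering this rank by one is compensated by a cyclic shift of certain factors of the word (Lemma~\ref{lem:shift}).

\smallskip

The proof in~\cite{AR} has two stages. Perfect matchings are handled by the involution of Chen, Deng, Du, Stanley and Yan~\cite{Chen}, through a seven-case analysis that uses results of Kim~\cite{Kim} and a reversal symmetry derived from growth diagrams. Unmatched points are then handled by passing to shuffles and applying the Robinson--Schensted correspondence again. This requires Sch\"utzenberger's theorem on odd columns, an algorithm recovering a shuffle from its recording tableau, and a comparison of nesting numbers with heights. For general $t$, a theorem of Gessel on shuffles is invoked. Adin, Elizalde, Gessel and Roichman~\cite{AEGR} recently proved that theorem using necklaces; for each set $S$ they give a bijection between the relevant permutations with descent set contained in $S$. The two lemmas above replace both stages, for all $t$.

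Several ingredients of our proof are known. The encoding is the Sundaram--Stanley bijection~\cite{Sundaram}, in the form used by Chen et al.~\cite{Chen}, who discovered the effect of transposition on crossings and nestings; for walks with pauses see also~\cite{GMTW}. We include its proof. For $k=0$, the map $\Phi$ is their involution, as in~\cite{AR}. Descents were read from walks without pauses in~\cite{RSW,Kim}. Changing an order by one adjacent transposition at a time is a device from bijective proofs of shuffle compatibility~\cite{BJS}. The closest relative of our shifts is a bijection of Foata and Han~\cite[Theorems 1.1 and 1.4]{FH}. It relocates the fixed points of a permutation so that the descent set computed with fixed points as smallest letters becomes the standard one. Its mirror image could replace Gessel's theorem in~\cite{AR}, but its definition and verification involve several cases.

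\smallskip

Section~\ref{sec:prel} sets up the encoding, and Section~\ref{sec:bijection} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:Schur} and~\ref{thm:cyclic} are derived in Sections~\ref{sec:Schur} and~\ref{sec:cyclic}. Section~\ref{sec:count} gives an independent counting proof of the case $q=t=1$ of~\eqref{eq:main}, with no tableaux.

\section{Preliminaries}\label{sec:prel}

\subsection{Words and tableaux}

A \emph{tableau} is a filling of a Young diagram by distinct positive integers, increasing along rows and columns. The \emph{content} of a cell is its column index minus its row index. Write $T\leftarrow x$ for the result of row inserting $x$ into $T$. For a word $w$ with distinct letters, $P(w)$ is obtained by inserting these letters, from left to right, into the empty tableau. The following standard facts are the only results quoted in the proof of Theorem~\ref{thm:main}.

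\begin{proposition}[{\cite[Chapter 3]{Sagan}, \cite[\S\S7.11, 7.23]{EC2}}]\label{prop:RS}
\leavevmode
\begin{itemize}
\item[(a)] Given a tableau $T$ and a removable cell of it, there is a unique pair $(T',x)$ such that $T=(T'\leftarrow x)$ and this insertion creates the given cell.
\item[(b)] Deleting the largest letter of $w$ erases it from $P(w)$ and changes nothing else.
\item[(c)] The number of columns (rows) of $P(w)$ is the maximal length of an increasing (decreasing) subsequence of $w$.
\item[(d)] If $y$ immediately follows $x$ in $w$, then $x<y$ if and only if the cell created by inserting $x$ has smaller content than the cell created by inserting $y$.
\item[(e)] If $x$ and $x+1$ are letters of $w$, then $x$ precedes $x+1$ if and only if the cell of $x$ in $P(w)$ has smaller content than the cell of $x+1$.
\end{itemize}
\end{proposition}

Part (c) is Schensted's theorem. Parts (d) and (e) express, in terms of contents, that the recording and insertion tableaux of a permutation have the descent sets of the permutation and of its inverse.

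\subsection{Matchings and walks}

Each point $i$ of a matching $m$ has one of three \emph{types}: it is an \emph{opener} if $m(i)>i$, a \emph{closer} if $m(i)<i$, and unmatched otherwise.

\begin{observation}\label{obs:local}
Let $m\in\M_{n,k}$ and $i\in[n-1]$.
\begin{itemize}
\item[(a)] If $i$ and $i+1$ are both openers or both closers, then $i$ belongs to exactly one of $\Des(m)$ and $\GDes(m)$.
\item[(b)] In all other cases, $i$ belongs to the indicated set if and only if the type of $i$ is strictly greater than that of $i+1$ in the order
\[
\begin{array}{ll}
\text{closer}<\text{unmatched}<\text{opener}&\quad\text{for }\Des(m),\\
\text{closer}<\text{opener}<\text{unmatched}&\quad\text{for }\GDes(m).
\end{array}
\]
\end{itemize}
\end{observation}

Indeed, in (a) the two arcs nest if $m(i)>m(i+1)$, and cross otherwise. In (b), an opener followed by a closer lie on one arc or on crossing arcs, while a closer followed by an opener lie on arcs that do not cross. The rest is immediate from the definitions.

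\smallskip

A \emph{walk} is a sequence of Young diagrams $\varnothing=\lambda^0,\lambda^1,\dots,\lambda^n=\varnothing$ in which each step adds a cell, removes a cell, or is a \emph{pause} that changes nothing. Let $\W_{n,k}$ be the set of walks with $n$ steps, $k$ of which are pauses.

\begin{definition}\label{def:sigma}
For $m\in\M_{n,k}$ and $0\le i\le n$, let $w_i$ be the subword of
\[
m(n)\,m(n-1)\cdots m(i+1)
\]
formed by the letters not exceeding $i$, and let $P_i:=P(w_i)$. Denote by $\sigma(m)$ the sequence of shapes of $P_0,\dots,P_n$.
\end{definition}

Thus $w_i$ lists the openers of the arcs $(a,b)$ with $a\le i<b$, in decreasing order of $b$.

\begin{proposition}[\cite{Sundaram,Chen}]\label{prop:sigma}
The map $\sigma$ is a bijection from $\M_{n,k}$ to $\W_{n,k}$. It sends openers, closers and unmatched points to additions, removals and pauses, respectively. The maximal number of columns of a diagram in $\sigma(m)$ is $\nest(m)$, and the maximal number of rows is $\crn(m)$.
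\end{proposition}

\begin{proof}
The words $w_0$ and $w_n$ are empty. Comparing $w_{i-1}$ with $w_i$, and using Proposition~\ref{prop:RS}(b), gives three rules.
\begin{enumerate}
\item If $i$ is an opener, then $w_{i-1}$ is $w_i$ without its largest letter $i$, so $P_{i-1}$ is $P_i$ with $i$ erased.
\item If $i$ is a closer, then $w_{i-1}=w_i\,m(i)$, so $P_{i-1}=(P_i\leftarrow m(i))$.
\item If $i$ is unmatched, then $P_{i-1}=P_i$.
\end{enumerate}
Hence $\sigma(m)$ is a walk, with steps as claimed.

Given any walk in $\W_{n,k}$, start with the empty tableau and undo these rules for $i=1,\dots,n$. If step $i$ adds a cell, write $i$ in it. If it removes a cell, reverse the insertion from that cell, by Proposition~\ref{prop:RS}(a), and match $i$ with the ejected letter. At a pause, leave $i$ unmatched. Every move is forced, so $\sigma$ is injective. The last tableau is empty, so each written letter is ejected exactly once, and we obtain some $m\in\M_{n,k}$. The tableaux just built obey the three rules for $m$. By downward induction on $i$ they are the tableaux $P_i$ of $m$, so $\sigma$ is surjective.

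Finally, an increasing (decreasing) subsequence of $w_i$ lists the openers of a nesting (crossing). Every nesting and every crossing arises in this way, with $i$ its last opener. Now apply Proposition~\ref{prop:RS}(c).
\end{proof}

\section{From geometric to standard descents: the bijection}\label{sec:bijection}

\subsection{Descents of walks}

Write a walk as a word of length $n$, using the letter $u_c$ for adding a cell of content $c$, the letter $d_c$ for removing one, and the letter $z$ for a pause. Only contents with $|c|<n$ occur. The word determines the walk, since a diagram has at most one addable cell and at most one removable cell of each content. Transposing all the diagrams is an involution $\tr$ on $\W_{n,k}$, which negates all subscripts.

When a cell has just been added, the cell to its right is missing, so the next cell on its diagonal is not addable. Consequently,
\begin{equation}\label{eq:distinct}
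\text{two cells added in succession, or removed in succession, have different contents.}
\end{equation}

Order the letters other than $z$ by
\[
\cdots<d_{-1}<d_0<d_1<\cdots\quad<\quad\cdots<u_1<u_0<u_{-1}<\cdots .
\]
For an integer $c$, let $<_c$ be the total order obtained by placing $z$ between $u_c$ and $u_{c-1}$. For a walk $W=W_1\cdots W_n$, put
\[
\Des_c(W):=\{i\in[n-1] : W_i>_c W_{i+1}\}.
\]
Among the letters that occur, $z$ is the largest for $<_{-n}$, and it separates the removals from the additions for $<_n$.

\begin{lemma}\label{lem:read}
For every $m\in\M_{n,k}$,
\[
\Des(m)=\Des_n(\sigma(m))\qquad\text{and}\qquad\GDes(m)=\Des_{-n}(\tr\sigma(m)).
\]
\end{lemma}

\begin{proof}
Let $W=\sigma(m)$ and $i\in[n-1]$. By Observation~\ref{obs:local}(b), only two cases need attention.

If $W_iW_{i+1}=u_au_b$, then $i$ and $i+1$ occupy cells of contents $a$ and $b$ in $P_{i+1}$. The inequality $m(i)>m(i+1)$ says that $i$ precedes $i+1$ in $w_{i+1}$. By Proposition~\ref{prop:RS}(e), this means $a<b$, that is, $u_a>u_b$.

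If $W_iW_{i+1}=d_ad_b$, then $w_{i-1}=w_{i+1}\,m(i+1)\,m(i)$, and the last two insertions create cells of contents $b$ and $a$, in this order. By Proposition~\ref{prop:RS}(d), the inequality $m(i)>m(i+1)$ means $a>b$, that is, $d_a>d_b$.

This proves the first equality. In both cases $a\ne b$ by~\eqref{eq:distinct}, so transposition reverses the comparison of the two letters. Observation~\ref{obs:local}(a) now gives the second equality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to pass from $\Des_{-n}$ to $\Des_n$.

\begin{definition}\label{def:rho}
For $W\in\W_{n,k}$ and an integer $c$, consider the maximal factors (blocks of consecutive letters) of $W$ all of whose letters lie in $\{z,u_c\}$. Let $\rho_c(W)$ be obtained by moving the first letter of each such factor to the end of that factor.
\end{definition}

\begin{lemma}\label{lem:shift}
The map $\rho_c$ is a bijection of $\W_{n,k}$ which preserves the set of diagrams visited, and
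\[
\Des_{c+1}(\rho_c(W))=\Des_c(W)\qquad(\forall W\in\W_{n,k}).
\]
\end{lemma}

\begin{proof}
The sequence of letters other than $z$ is unchanged, so $\rho_c(W)$ is a walk through the same diagrams. The factors keep their positions, so the opposite shift inverts $\rho_c$.

The orders $<_c$ and $<_{c+1}$ differ only by interchanging the neighbors $u_c$ and $z$. Hence any other letter compares in the same way with both of them, in both orders, and it suffices to look inside one factor. By~\eqref{eq:distinct}, the factor contains $u_c$ at most once. If it does not contain $u_c$, it has no descent before or after the shift. Otherwise the shift is
\[
z^a\,u_c\,z^b\longmapsto z^{a-1}\,u_c\,z^{b+1}\quad(a\ge1)
\qquad\text{or}\qquad
u_c\,z^b\longmapsto z^b\,u_c .
\]
Read the left sides with $u_c<z$ and the right sides with $z<u_c$. In the first case each side has a single descent, at position $a$. In the second case neither side has a descent.
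\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the bijection
\[
\Phi:=\sigma^{-1}\circ\rho_{n-1}\circ\cdots\circ\rho_{-n+1}\circ\rho_{-n}\circ\tr\circ\,\sigma .
\]
By Lemmas~\ref{lem:read} and~\ref{lem:shift},
\[
\GDes(m)=\Des_{-n}(\tr\sigma(m))=\Des_n(\sigma(\Phi(m)))=\Des(\Phi(m)).
\]
The diagrams visited by $\sigma(\Phi(m))$ are the transposes of those visited by $\sigma(m)$. By Proposition~\ref{prop:sigma}, $\Phi$ therefore interchanges $\crn$ and $\nest$. If $k=0$, each factor in Definition~\ref{def:rho} is a single letter, so $\Phi=\sigma^{-1}\circ\tr\circ\,\sigma$ is an involution.
\end{proof}

\begin{example}
Let $m=(1,5)(2,8)(4,10)(7,9)\in\M_{10,2}$. It has $\GDes(m)=\{1,3,4,6,7,8\}$, $\crn(m)=3$ and $\nest(m)=2$. The words $w_1,\dots,w_9$ are $1$, $21$, $21$, $421$, $42$, $42$, $472$, $47$, $4$. Only $\rho_{-1}$ and $\rho_1$ have an effect:
\[
\begin{array}{r|cccccccccc}
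\sigma(m)&u_0&u_{-1}&z&u_{-2}&d_{-2}&z&u_1&d_{-1}&d_1&d_0\\
\text{after }\tr&u_0&u_1&z&u_2&d_2&z&u_{-1}&d_1&d_{-1}&d_0\\
\text{after }\rho_{-1}&u_0&u_1&z&u_2&d_2&u_{-1}&z&d_1&d_{-1}&d_0\\
\text{after }\rho_{1}&u_0&z&u_1&u_2&d_2&u_{-1}&z&d_1&d_{-1}&d_0
\end{array}
\]
Decoding the last line gives
\[
\Phi(m)=(1,9)(3,8)(4,5)(6,10)=[9,2,8,5,4,10,7,3,1,6],
\]
with descent set $\{1,3,4,6,7,8\}$, nesting number $3$ and crossing number $2$.
\end{example}

\section{Schur-positivity}\label{sec:Schur}

The deduction follows~\cite{AR} and uses two classical facts. First, $m\mapsto P(m(1)\cdots m(n))$ is a descent-set-preserving bijection from $\M_{n,k}$ to the standard Young tableaux of size $n$ with $k$ odd columns \cite[Theorem~7.13.1, Lemma~7.23.1, Exercise~7.28(a)]{EC2}. Here $i$ is a descent of a tableau if $i+1$ lies in a lower row than $i$. Second, $s_\lambda=\sum_T F_{n,\Des(T)}$, summed over the standard Young tableaux of shape $\lambda$ \cite[Theorem~7.19.7]{EC2}.

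\begin{proof}[Proof of Theorem~\ref{thm:Schur}]
A nesting of $j$ arcs gives a decreasing subsequence of $m(1)\cdots m(n)$ of length $2j$. Conversely, consider the positions of any decreasing subsequence. The arcs of the openers among them form a nesting, so do the arcs of the closers, and at most one position is unmatched. The maximal length is thus $2\nest(m)$ or $2\nest(m)+1$. By Proposition~\ref{prop:RS}(c), the shape $\lambda$ of the tableau of $m$ satisfies
\begin{equation}\label{eq:height}
\nest(m)=\lfloor\height(\lambda)/2\rfloor .
\end{equation}
By Theorem~\ref{thm:main}, the left side of the required identity equals
$\sum_k q^k\sum_{m\in\M_{n,k}}t^{\nest(m)}F_{n,\Des(m)}$.
Grouping the involutions by shape, and applying~\eqref{eq:height} and the two facts above, yields the right side.
\end{proof}

\section{Cyclic descent extensions}\label{sec:cyclic}

As in~\cite{AR}, place the points on a circle and draw the arcs as chords. Define $\cGDes(m)\subseteq[n]$ by the conditions of Definition~\ref{def:GDes}, with $i+1$ taken modulo $n$. Let $r:\M_{n,k}\to\M_{n,k}$ be induced by the rotation $i\mapsto i+1$. Two chords cross exactly when the corresponding arcs do, so $(\cGDes,r)$ is a cyclic extension of $\GDes$.

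\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
By Theorem~\ref{thm:main}, the pair
\begin{equation}\label{eq:extension}
\cDes:=\cGDes\circ\,\Phi^{-1},\qquad p:=\Phi\circ r\circ\Phi^{-1}
\end{equation}
is a cyclic extension of $\Des$ on $\M_{n,k}$. If $0<k<n$, then around the circle some unmatched point is followed by a matched one, and some matched point by an unmatched one. Hence $\cGDes(m)\ne\varnothing,[n]$, and the extension is non-Escherian.

If $k=n$, the only matching has $\cGDes(m)=\varnothing$. If $k=0$, then $\cGDes(m)$ is never empty, since some opener is followed by a closer; and it equals $[n]$ for the matching of each $i\le n/2$ with $i+n/2$. So for $k\in\{0,n\}$ the extension~\eqref{eq:extension} takes exactly one of the two values $\varnothing$ and $[n]$.

To rule out a non-Escherian extension in these cases we use an alternating sum, as in~\cite{ARR}. For an arbitrary cyclic extension, let $a_j$ count the elements with $\cDes=[j]$, where $[0]=\varnothing$. For $j<n$, adding $1$ modulo $n$ turns $[j]\cup\{n\}$ into $[j+1]$, so exactly $a_j+a_{j+1}$ elements have $\Des=[j]$. Therefore
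\[
\sum_{j=0}^{n-1}(-1)^j\,\#\{m\in\M_{n,k} : \Des(m)=[j]\}=a_0+(-1)^{n-1}a_n .
\]
The left side does not depend on the extension. The right side is nonzero for~\eqref{eq:extension}, and would be zero for a non-Escherian extension.
\end{proof}

\begin{remark}
The refinement by nesting number in \cite[\S5]{AR} follows as well. Since $r$ preserves $\crn$, the map $p$ preserves $\nest$, so~\eqref{eq:extension} restricts to $\{m\in\M_{n,k}:\nest(m)=j\}$. For $k=0$, the value $[n]$ can be taken only at the decreasing permutation, whose nesting number is $n/2$. The restriction is thus non-Escherian unless $k=n$ or $(k,j)=(0,n/2)$. By~\eqref{eq:height}, it transfers to the standard Young tableaux of size $n$ with $k$ odd columns and $2j$ or $2j+1$ rows.
\end{remark}

\section{Equidistribution without tableaux}\label{sec:count}

Apart from explicitness, the proof of Theorem~\ref{thm:cyclic} needs only the case $q=t=1$ of~\eqref{eq:main}. This case has a direct proof by the familiar method of contracting intervals (compare~\cite{GR}). The contraction produces multigraphs with prescribed degrees, whose crossings and nestings were studied by de Mier~\cite{deMier}.

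\begin{proposition}
The statistics $\Des$ and $\GDes$ are equidistributed on $\M_{n,k}$.
\end{proposition}

\begin{proof}
Fix $S\subseteq[n-1]$, and cut $[n]$ after each element of $S$, into intervals $B_1,\dots,B_\ell$. By Observation~\ref{obs:local}, $\Des(m)\subseteq S$ means that each interval reads closers, unmatched points, openers, with $m$ increasing on its closers and on its openers. Likewise, $\GDes(m)\subseteq S$ means that each interval reads closers, openers, unmatched points, with $m$ decreasing on its closers and on its openers. In neither case can an arc have both ends in one interval.

Put $B_{gh}:=B_g\cap m(B_h)$. The first (respectively, second) condition is then equivalent to the following. Each $B_g$ is the concatenation of the sets $B_{gh}$ in the order
\[
h=1,\dots,\ell\qquad(\text{respectively, } h=g-1,\dots,1,\ \ell,\dots,g+1,\ g);
\]
$m$ fixes $B_{gg}$ pointwise; and for $g\ne h$ it maps $B_{gh}$ onto $B_{hg}$ increasingly (respectively, decreasingly). Under either condition, $m\mapsto(|B_{gh}|)_{g,h}$ is therefore a bijection onto the symmetric nonnegative integer matrices with row sums $|B_1|,\dots,|B_\ell|$ and trace $k$. So equally many matchings satisfy the two conditions, and inclusion--exclusion over $S$ finishes the proof.
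\end{proof}

\end{document}
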